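# Gaussian correlation inequalities for the distance to a convex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the squared distance from a standard Gaussian vector to an intersection of convex sets. When the sets are symmetric, or have a common barycenter, we show that the normalized cumulant generating function of this statistic is subadditive at every value of its argument. Royen's Gaussian correlation inequality is the limit at $-\infty$, and Courtade's recent inequality for the mean squared distance is the value at $0$. The result is a corollary of a general subadditivity theorem for iterated exponential averages of regularized convex functions, which needs neither symmetry nor centering. The same theorem gives a correlation inequality for randomly shifted sets. We also show that the strengthening by Minkowski sums, which holds for Gaussian measure, fails for distances, and we find the sharp constant. As applications, we obtain the optimal tail exponent for the distance to a symmetric polytope and a correlation inequality for posterior probabilities.

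## 1. Introduction

Many multivariate procedures impose several convex constraints at once. Each constraint is usually easy to study alone, while their relative position is unknown or intractable. One then needs bounds that do not depend on this position. The inequality of Šidák [15] and Khatri [6] is the classical example, and the Gaussian correlation inequality of Royen [14] is its general form.

These inequalities concern the probability that all constraints hold. Often one also needs the size of the violation. Let $Z\sim N(0,I_n)$, write $\gamma$ for its law, and let $d(z,K)$ be the Euclidean distance from $z$ to a closed convex set $K$. For an observation $Y=\mu+Z$, the likelihood ratio statistic for the hypothesis $\mu\in K$ is $d(Y,K)^2$. If $K$ is a subspace, then $d(Z,K)^2$ is chi-squared with $\operatorname{codim}K$ degrees of freedom. Since codimension is subadditive under intersection, independent constraints are the least favorable ones in this case.

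To ask whether this remains true for convex sets, define
$$
\Lambda_\theta(K)=\frac1\theta\log E\exp\Big\{\frac\theta2\,d(Z,K)^2\Big\}\quad(\theta\ne0),\qquad \Lambda_0(K)=\frac12E\,d(Z,K)^2. \tag{1.1}
$$
The relevant range is $\theta<1$, because $\Lambda_\theta(K)=\infty$ for $\theta>1$ whenever $K\neq\mathbb R^n$. Specifically, our aim is to decide whether
$$
\Lambda_\theta(K_1\cap\dots\cap K_m)\le\sum_{i=1}^m\Lambda_\theta(K_i) \tag{1.2}
$$
for all origin-symmetric closed convex sets. The right side is the value for $K_1\times\dots\times K_m$, that is, for independent constraints.

Two cases are known. As $\theta\to-\infty$, we have $|\theta|\Lambda_\theta(K)\to-\log\gamma(K)$, and (1.2) becomes Royen's inequality. The case $\theta=0$ was recently proved by Courtade [3], who calls $2\Lambda_0(K)$ the Gaussian codimension of $K$. We know of no proof for any other $\theta$. The question is suggested by these two results; to our knowledge it has not been stated in print as a conjecture.

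There is no pointwise inequality behind (1.2). For two lines meeting at a small angle, the distance to their intersection can be arbitrarily large compared with the distances to the lines. Applying Royen's inequality to the functions $\exp\{\theta d(\cdot,K_i)^2/2\}$ therefore does not give (1.2), even when $\theta<0$.

We prove (1.2) for all $\theta<1$. The range $\theta>0$ yields upper tail bounds that are sharp at the exponential scale. A second contribution is a general theorem for convex functions, which also shows that the Gaussian correlation inequality survives a common random shift of the sets, in the sense of power means. A third contribution concerns the analogue for $\Lambda_\theta$ of the inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$. We show that it is false, and that the best constant is $3/2$ in place of $1$.

The strategy is to regularize each constraint and to interpolate the Gaussian vector along a Brownian path. The residual of the joint problem is a sum of Lagrange multipliers, one for each constraint. We write each multiplier as a stochastic integral and use it as a dual certificate for its own constraint. The comparison then reduces to Rotfel'd's inequality for singular values.

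We now mention the closest earlier work. Nakamura and Tsuji [9] extended Royen's inequality to convex sets with a common Gaussian barycenter. Milman, Nakamura and Tsuji [8] proved the inequality with $K+L$ displayed above, which was conjectured by Tehranchi [16].

Courtade [3] constructs a common convex-order minorant of several measures by coupling their Föllmer or Bass martingales. The idea that a martingale representation reduces a correlation inequality to the subadditivity of a concave trace function is taken from that paper. Our argument works with the multipliers instead, and constructs no minorant. The controlled diffusion that we use is that of Boué and Dupuis [2] and Lehec [7], in the multi-level form used by Auffinger and Chen [1] for the Parisi equation.

The paper is organized as follows. Section 2 introduces the regularized functionals and states the general theorem. Section 3 derives the inequalities for distances and for randomly shifted sets. Section 4 treats Minkowski sums, and Section 5 gives two applications. The lemmas and the proofs of all theorems are in Appendix A.

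## 2. Methodology and theory

Let $P_K$ denote the Euclidean projection onto $K$. For reference, we first record the two known results.

**Proposition 1** (Royen [14]). *If $K_1,\dots,K_m$ are symmetric closed convex sets, then $\gamma(\bigcap_iK_i)\ge\prod_i\gamma(K_i)$.*

**Proposition 2** (Corollary 4 of [3]). *If $K_1,\dots,K_m$ are nonempty closed convex sets with $EP_{K_i}(Z)=0$, then (1.2) holds for $\theta=0$.*

Neither proposition is used below; both will be recovered.

For a convex function $\varphi$ and $\delta>0$, the Moreau regularization is
$$
M_\delta\varphi(z)=\min_{x}\Big\{\varphi(x)+\frac{|z-x|^2}{2\delta}\Big\}. \tag{2.1}
$$
Let $\iota_K$ be $0$ on $K$ and $+\infty$ elsewhere. Then $M_\delta\iota_K=d(\cdot,K)^2/(2\delta)$ and $\iota_{K\cap L}=\iota_K+\iota_L$. For $\theta\in\mathbb R$ and $s>0$, define the exponential average
$$
T_{\theta,s}v(x)=\frac1\theta\log E\exp\{\theta v(x+\sqrt s\,Z)\}, \tag{2.2}
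$$
with $T_{0,s}v(x)=Ev(x+\sqrt s\,Z)$. We work under the following assumptions.

**Assumption 1.** The numbers $\delta,s_1,\dots,s_k>0$ and $\theta_1,\dots,\theta_k\in\mathbb R$ satisfy
$$
c_j:=\delta-\sum_{l>j}\theta_ls_l>0,\qquad j=0,\dots,k.
$$

**Assumption 2.** The functions $\varphi_1,\dots,\varphi_m:\mathbb R^n\to[0,\infty]$ are convex, lower semicontinuous and not identically $+\infty$.

For a function $\varphi$ as in Assumption 2, put
$$
V_\varphi=T_{\theta_1,s_1}\cdots T_{\theta_k,s_k}M_\delta\varphi. \tag{2.3}
$$
By Lemma A.1, $V_\varphi$ is finite, convex and differentiable, and $V_\varphi-|\cdot|^2/(2c_0)$ is concave. Define
$$
J_\varphi(a)=\sup_{x}\Big\{V_\varphi(x)-\frac{|x-a|^2}{2c_0}\Big\},\qquad b_\varphi=-c_0\nabla V_\varphi(0). \tag{2.4}
$$
We call $b_\varphi$ the barycenter of $\varphi$. It vanishes when $\varphi$ is even.

We can now state the general result.

**Theorem 2.1.** *Under Assumptions 1 and 2, let $a\in\mathbb R^n$ satisfy $J_{\varphi_i}(a)<\infty$ for all $i$. Then $\varphi=\varphi_1+\dots+\varphi_m$ is finite at $a$, and*
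$$
J_\varphi(a)\le\sum_{i=1}^mJ_{\varphi_i}(a). \tag{2.5}
$$

When $a=b_\varphi$, the concave function in (2.4) has zero gradient at $x=0$. Hence $J_\varphi(b_\varphi)=V_\varphi(0)-|b_\varphi|^2/(2c_0)$, and Theorem 2.1 gives the following.

**Corollary 2.2.** *In addition to Assumptions 1 and 2, suppose that $b_{\varphi_1}=\dots=b_{\varphi_m}=a$. Then, for every $x\in\mathbb R^n$,*
$$
V_{\varphi_1+\dots+\varphi_m}(x)\le\sum_{i=1}^mV_{\varphi_i}(0)+\frac{|x-a|^2-m|a|^2}{2c_0}. \tag{2.6}
$$

**Remark 1.** Take $k=1$, $\delta=s_1=1$, $\theta_1=\theta$ and $\varphi(x)=x^TAx/2$ with $A\succeq0$. Then
$$
V_\varphi(0)=-\frac1{2\theta}\log\det\{I-\theta A(I+A)^{-1}\}.
$$
At $\theta=0$ this is half the trace of the ridge-regularized projection $A(I+A)^{-1}$. These quantities are subadditive in $A$ by Rotfel'd's inequality [12]. Corollary 2.2 extends that fact from quadratic penalties to all even convex penalties.

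## 3. Two families of correlation inequalities

### 3.1. The distance to an intersection

For $\theta<1$ and a nonempty closed convex set $K$, put
$$
b_\theta(K)=\frac{E\big[P_K(Z)\exp\{\theta d(Z,K)^2/2\}\big]}{E\exp\{\theta d(Z,K)^2/2\}}.
$$

**Theorem 3.1.** *Let $\theta<1$, and let $K_1,\dots,K_m$ be nonempty closed convex sets with $b_\theta(K_1)=\dots=b_\theta(K_m)=a$. Then $K=\bigcap_iK_i$ is nonempty and*
$$
\Lambda_\theta(K)\le\sum_{i=1}^m\Lambda_\theta(K_i)-\frac{(m-1)|a|^2}{2(1-\theta)}. \tag{3.1}
$$
*In particular, (1.2) holds for symmetric sets and every $\theta<1$. For symmetric sets one has, more generally, for every $\mu\in\mathbb R^n$,*
$$
\Lambda_\theta(K-\mu)\le\frac{|\mu|^2}{2(1-\theta)}+\sum_{i=1}^m\Lambda_\theta(K_i). \tag{3.2}
$$

**Remark 2.** The case $\theta=0$, $a=0$ is Proposition 2. For symmetric sets and $\theta<0$, (1.2) reads
$$
Ee^{\theta d(Z,K)^2/2}\ge\prod_iEe^{\theta d(Z,K_i)^2/2},
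$$
and letting $\theta\to-\infty$ gives Proposition 1. For $\theta>0$ the displayed inequality holds in the reverse direction.

**Remark 3.** Equality holds in (1.2) for cylinders over mutually orthogonal subspaces, and for any subspaces whose codimensions add. The theorem compares transforms. We do not prove the stronger statement that $d(Z,K)^2$ is stochastically smaller than a sum of independent copies of the $d(Z,K_i)^2$.

### 3.2. Randomly shifted sets

Proposition 1 fails after a common deterministic shift. Take two symmetric strips in the plane whose axes make angles $\pm\alpha$ with a unit vector $e$, where $0<\alpha<\pi/4$, and shift both by $Re$. As $R\to\infty$, the product of their measures is $\exp\{-R^2\sin^2\alpha+O(R)\}$. Their intersection has the much smaller measure $\exp\{-R^2/2+O(R)\}$.

The inequality does survive a Gaussian shift. For $\sigma>0$, let
$$
\mathcal G_r(K)=\big\{E\,\gamma(K-\sigma Z)^r\big\}^{1/r}\quad(r\ne0),\qquad \mathcal G_0(K)=\exp E\log\gamma(K-\sigma Z).
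$$

**Theorem 3.2.** *Let $K_1,\dots,K_m$ be symmetric closed convex sets with nonempty interior. For every real $r>-1/\sigma^2$,*
$$
\mathcal G_r(K_1\cap\dots\cap K_m)\ge\prod_{i=1}^m\mathcal G_r(K_i). \tag{3.3}
$$

**Remark 4.** For a positive integer $r$, (3.3) follows from Proposition 1 in $\mathbb R^{n(r+1)}$. That argument does not reach fractional or negative $r$, or the geometric mean $r=0$.

## 4. Intersections and Minkowski sums

For symmetric closed convex sets, the theorem of [8] states that $-\log\gamma$ is submodular:
$$
-\log\gamma(K\cap L)-\log\gamma(K+L)\le-\log\gamma(K)-\log\gamma(L).
$$
For subspaces, the same relation for $\Lambda_\theta$ holds with equality, by the dimension formula. One might therefore expect Gaussian codimension, and more generally $\Lambda_\theta$, to be submodular. This is false for every finite $\theta<1$.

**Theorem 4.1.** *Let $\theta<1$ and $n\ge2$. For all symmetric closed convex sets $K,L\subset\mathbb R^n$,*
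$$
\Lambda_\theta(K\cap L)+\Lambda_\theta(\overline{K+L})\le\frac32\{\Lambda_\theta(K)+\Lambda_\theta(L)\}, \tag{4.1}
$$
*and $3/2$ cannot be replaced by a smaller constant.*

## 5. Applications

### 5.1. The distance to a symmetric polytope

Let $u_1,\dots,u_m$ be arbitrary unit vectors in any dimension. For $t\ge0$, let
$$
K=\{x:|u_i^Tx|\le t,\ i=1,\dots,m\}.
$$
Write $\Phi$ for the standard normal distribution function and let $\xi\sim N(0,1)$. For $\theta<1$, put
$$
M(\theta)=Ee^{\theta(|\xi|-t)_+^2/2}=2\Phi(t)-1+\frac{2}{\sqrt{1-\theta}}\exp\Big\{\frac{\theta t^2}{2(1-\theta)}\Big\}\Phi\Big(-\frac t{\sqrt{1-\theta}}\Big).
$$
Theorem 3.1 and Markov's inequality give, for all $r\ge0$,
$$
P\{d(Z,K)^2\ge mr\}\le e^{-m\mathcal I(r)},\qquad \mathcal I(r)=\sup_{0\le\theta<1}\Big\{\frac{\theta r}2-\log M(\theta)\Big\}. \tag{5.1}
$$

For orthonormal $u_i$, the statistic is a sum of $m$ independent copies of $(|\xi|-t)_+^2$. Cramér's theorem [4] then shows that the exponent $\mathcal I(r)$ is attained as $m\to\infty$. Thus the cube is least favorable at the exponential scale.

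For comparison, Proposition 2 combined with Gaussian concentration gives the exponent $(\sqrt r-\sqrt h)^2/2$ for $r\ge h=E(|\xi|-t)_+^2$. When $t=0$ and $r\downarrow1$, this is asymptotically half of $\mathcal I(r)=(r-1-\log r)/2$.

### 5.2. Posterior probabilities of simultaneous statements

Let $Y=\mu+Z$ with prior $\mu\sim N(0,\sigma^2I_n)$, and let $\Pi(\cdot\mid Y)$ be the posterior. It is $N(vY,vI_n)$ with $v=\sigma^2/(1+\sigma^2)$, and $\sqrt v\,Y\sim N(0,\sigma^2I_n)$. Hence
$$
\Pi(K\mid Y)=\gamma(v^{-1/2}K-\sqrt v\,Y).
$$
The example in Section 3.2 shows that the correlation inequality can fail for a given $Y$. Theorem 3.2 with $r=0$ shows that it holds for the expected logarithmic score:
$$
E\log\Pi\Big(\bigcap_iK_i\,\Big|\,Y\Big)\ge\sum_{i=1}^mE\log\Pi(K_i\mid Y)
$$
for all symmetric closed convex sets with nonempty interior.

## Appendix A: Lemmas and proofs

We write $\|\cdot\|$ for the Frobenius norm and $\varphi^*(y)=\sup_x\{y^Tx-\varphi(x)\}$. The following standard facts of convex analysis [11] are used:

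- The minimizer $x$ in (2.1) is unique and is a 1-Lipschitz function of $z$.
- It satisfies $\nabla M_\delta\varphi(z)=(z-x)/\delta\in\partial\varphi(x)$.
- We have $(M_\delta\varphi)^*=\varphi^*+\delta|\cdot|^2/2$, and $M_\delta\varphi\uparrow\varphi$ as $\delta\downarrow0$.

### A.1. Some useful lemmas

For $c>0$, let $\mathcal C(c)$ be the class of convex functions $v:\mathbb R^n\to\mathbb R$ such that $|\cdot|^2/(2c)-v$ is also convex. Such functions are differentiable, with $1/c$-Lipschitz gradient.

**Lemma A.1.** *For $\varphi$ as in Assumption 2, $M_\delta\varphi\in\mathcal C(\delta)$. If $v\in\mathcal C(c)$ and $c'=c-\theta s>0$, then $T_{\theta,s}v\in\mathcal C(c')$.*

*Proof.* The function $M_\delta\varphi$ is convex, and $|\cdot|^2/(2\delta)-M_\delta\varphi$ is a supremum of affine functions. This proves the first claim.

For the second, $v$ lies between an affine function and $|\cdot|^2/(2c)$ plus an affine function. Since $\theta s<c$, the function $T_{\theta,s}v$ is finite. Whenever it is finite, $T_{\theta,s}$ preserves convexity. This follows from Hölder's inequality if $\theta>0$, from linearity if $\theta=0$, and from Prékopa's theorem on marginals of log-concave functions [10] if $\theta<0$.

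Now write $v=|\cdot|^2/(2c)-w$ with $w$ convex. Completing the square gives
$$
Ee^{\theta v(x+\sqrt sZ)}=\Big(\frac c{c'}\Big)^{n/2}e^{\theta|x|^2/(2c')}\,E\exp\Big\{-\theta w\Big(\frac c{c'}x+\sqrt{\frac{sc}{c'}}\,Z\Big)\Big\}.
$$
Therefore
$$
\frac{|x|^2}{2c'}-T_{\theta,s}v(x)=\text{const}+(T_{-\theta,\,sc/c'}w)\Big(\frac{c}{c'}x\Big),
$$
which is convex. For $\theta=0$ the last identity is immediate. ∎

Put $t_0=0$, $t_j=s_1+\dots+s_j$ and $\tau=t_k$. Let $\theta(t)=\theta_j$ on $[t_{j-1},t_j)$, and let
$$
c(t)=\delta-\int_t^\tau\theta(u)\,du.
$$
The function $c$ is piecewise linear with $c(t_j)=c_j$. By Assumption 1 it is bounded away from zero on $[0,\tau]$.

**Lemma A.2.** *Let $\varphi$ be as in Assumption 2, let $x\in\mathbb R^n$, and let $B$ be a standard Brownian motion in $\mathbb R^n$. There is a symmetric matrix process $H_t$, progressively measurable for the filtration of $B$, with $0\preceq H_t\preceq I/c(t)$, such that the martingales*
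$$
p_t=p_0+\int_0^tH_u\,dB_u,\qquad X_t=X_0+\int_0^t\{I-c(u)H_u\}\,dB_u,
$$
*started from $p_0=\nabla V_\varphi(x)$ and $X_0=x-c_0p_0$, satisfy $p_\tau\in\partial\varphi(X_\tau)$ and*
$$
V_\varphi(x)-\frac{c_0}2|p_0|^2=E\varphi(X_\tau)+\frac12E\int_0^\tau c(t)\|H_t\|^2dt. \tag{A.1}
$$

*Proof.* Set $V(\tau,\cdot)=M_\delta\varphi$, and for $t\in[t_{j-1},t_j)$ set
$$
V(t,\cdot)=T_{\theta_j,\,t_j-t}V(t_j,\cdot).
$$
Then $V(0,\cdot)=V_\varphi$, and $V(t,\cdot)\in\mathcal C(c(t))$ by Lemma A.1.

The function $V$ is continuous on $[0,\tau]\times\mathbb R^n$ by dominated convergence. So is $\nabla V$, because pointwise convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of their gradients [11, Theorem 25.7]. On each $[t_{j-1},t_j)\times\mathbb R^n$, the function $V$ is smooth and solves
$$
\partial_tV+\tfrac12\Delta V+\tfrac12\theta(t)|\nabla V|^2=0. \tag{A.2}
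$$

Let $N$ solve
$$
dN_t=dB_t+\theta(t)\nabla V(t,N_t)\,dt,\qquad N_0=x.
$$
The drift is uniformly Lipschitz in space and has linear growth. Hence there is a unique strong solution, and $\sup_t|N_t|$ has all moments. Define
$$
p_t=\nabla V(t,N_t),\qquad H_t=\nabla^2V(t,N_t)\ \ (t<\tau),\qquad X_t=N_t-c(t)p_t.
$$
The bounds on $H_t$ follow from $V(t,\cdot)\in\mathcal C(c(t))$.

Apply Itô's formula on compact subintervals of $[t_{j-1},t_j)$, use (A.2) and its gradient, and pass to $t_j$ by continuity. This gives
$$
dp_t=H_t\,dB_t,\qquad dV(t,N_t)=p_t^TdB_t+\tfrac12\theta(t)|p_t|^2dt.
$$
Since $c'(t)=\theta(t)$, it follows that $dX_t=\{I-c(t)H_t\}\,dB_t$. Taking expectations of $V(t,N_t)$ and of $c(t)|p_t|^2/2$, we get
$$
\begin{aligned}
EV(\tau,N_\tau)&=V_\varphi(x)+\frac12E\int_0^\tau\theta(t)|p_t|^2dt,\\
\frac\delta2E|p_\tau|^2&=\frac{c_0}2|p_0|^2+\frac12E\int_0^\tau\big\{\theta(t)|p_t|^2+c(t)\|H_t\|^2\big\}dt.
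\end{aligned}
$$
Finally, $X_\tau=N_\tau-\delta\nabla M_\delta\varphi(N_\tau)$ is the minimizer in (2.1) at $z=N_\tau$. Thus $p_\tau\in\partial\varphi(X_\tau)$ and
$$
V(\tau,N_\tau)=\varphi(X_\tau)+\frac\delta2|p_\tau|^2.
$$
Subtracting the two expectations proves (A.1). ∎

For $c>0$ and $y\ge0$, let
$$
f_c(y)=\min_{g\ge0}\Big\{\frac{(1-g)^2}{2c}+yg\Big\}=\begin{cases}y-cy^2/2,&y\le1/c,\\ 1/(2c),&y\ge1/c.\end{cases}
$$
For an $n\times n$ matrix $G$ with singular values $\sigma_l(G)$, put $F_c(G)=\sum_lf_c(\sigma_l(G))$.

**Lemma A.3.**

(a) *For all $n\times n$ matrices, $F_c(G_1+\dots+G_m)\le\sum_iF_c(G_i)$.*

(b) *If $S\succeq0$, and $H$ is symmetric with $H\preceq I/c$, then*
$$
\frac c2\|H\|^2+\operatorname{tr}\{S(I-cH)\}\ge F_c(S).
$$

*Proof.* Rotfel'd's inequality [12], see also Thompson [17], states that
$$
\sum_lf(\sigma_l(A+B))\le\sum_lf(\sigma_l(A))+\sum_lf(\sigma_l(B))
$$
for every nonnegative concave function $f$ on $[0,\infty)$ with $f(0)=0$. The function $f_c$ is of this type, which proves (a).

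For (b), let $\Gamma=I-cH\succeq0$ and work in an eigenbasis of $S$. The left side equals $\|I-\Gamma\|^2/(2c)+\operatorname{tr}S\Gamma$. Discarding the off-diagonal entries of $I-\Gamma$ bounds it below by
$$
\sum_l\Big\{\frac{(1-\Gamma_{ll})^2}{2c}+S_{ll}\Gamma_{ll}\Big\}\ge\sum_lf_c(S_{ll}),
$$
since $\Gamma_{ll}\ge0$. ∎

The next lemma turns an arbitrary stochastic integral into a lower bound for $J_\varphi$.

**Lemma A.4.** *Let $\varphi$ be as in Assumption 2, with $J_\varphi(a)<\infty$. Then $\varphi(a)\le J_\varphi(a)$. Moreover, let $Y=y+\int_0^\tau G_t\,dB_t$, where $y\in\mathbb R^n$, and $G$ is a progressively measurable $n\times n$ matrix process with $E\int_0^\tau\|G_t\|^2dt<\infty$. Then*
$$
J_\varphi(a)+E\varphi^*(Y)\ge y^Ta+E\int_0^\tau F_{c(t)}(G_t)\,dt. \tag{A.3}
$$

*Proof.* Write $G_t=S_tR_t$, where $S_t=(G_tG_t^T)^{1/2}$ and $R_t$ is orthogonal, chosen as a Borel function of $G_t$. By Lévy's characterization [5], $W_t=\int_0^tR_u\,dB_u$ is a Brownian motion for the same filtration. Also,
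$$
Y=y+\int_0^\tau S_t\,dW_t.
$$

For $\eta>0$, let $x_\eta$ maximize
$$
V_\varphi(x)-\frac12\Big(\frac1{c_0}+\eta\Big)|x-a|^2.
$$
A maximizer exists because $J_\varphi(a)<\infty$. Comparison with $x=a$ gives
$$
\frac\eta2|x_\eta-a|^2\le J_\varphi(a)-V_\varphi(a).
$$
Hence $\eta|x_\eta-a|\to0$ as $\eta\downarrow0$.

Apply Lemma A.2 with the Brownian motion $W$ and the starting point $x_\eta$. By the first-order condition, $p_0=(1/c_0+\eta)(x_\eta-a)$. It follows that
$$
X_0=a-c_0\eta(x_\eta-a)\to a\qquad(\eta\downarrow0),
$$
and that
$$
V_\varphi(x_\eta)-\frac{c_0}2|p_0|^2\le V_\varphi(x_\eta)-\frac{|x_\eta-a|^2}{2c_0}\le J_\varphi(a).
$$
By (A.1),
$$
J_\varphi(a)\ge E\varphi(X_\tau)+\frac12E\int_0^\tau c(t)\|H_t\|^2dt. \tag{A.4}
$$

Jensen's inequality gives $\varphi(X_0)\le J_\varphi(a)$, and lower semicontinuity then gives $\varphi(a)\le J_\varphi(a)$. In particular $\varphi^*(Y)\ge Y^Ta-\varphi(a)$, so $E\varphi^*(Y)$ is well defined in $(-\infty,\infty]$.

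By Fenchel's inequality and the Itô isometry,
$$
E\varphi(X_\tau)+E\varphi^*(Y)\ge E\,Y^TX_\tau=y^TX_0+E\int_0^\tau\operatorname{tr}\big[S_t\{I-c(t)H_t\}\big]dt.
$$
Combine this with (A.4) and Lemma A.3(b), noting that $F_c(S_t)=F_c(G_t)$. We obtain (A.3) with $X_0$ in place of $a$ on the right side. Letting $\eta\downarrow0$ completes the proof. ∎

### A.2. Proof of Theorem 2.1

By Lemma A.4, $\varphi(a)<\infty$, so $\varphi$ satisfies Assumption 2. Fix $x\in\mathbb R^n$ and $\varepsilon>0$, and put
$$
\varphi_i^\varepsilon=M_\varepsilon\varphi_i,\qquad\varphi^\varepsilon=\sum_{i=1}^m\varphi_i^\varepsilon.
$$
Apply Lemma A.2 to $\varphi^\varepsilon$ at the point $x$, using the augmented natural filtration of $B$.

*Step 1: splitting the residual.* Since $\varphi^\varepsilon$ is differentiable,
$$
p_\tau=\sum_{i=1}^mY_i,\qquad Y_i=\nabla\varphi_i^\varepsilon(X_\tau).
$$
Each $Y_i$ is square integrable, because $\nabla\varphi_i^\varepsilon$ is Lipschitz. By the martingale representation theorem [5],
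$$
Y_i=y_i+\int_0^\tau G_{i,t}\,dB_t.
$$
Uniqueness of the representation gives $\sum_iy_i=p_0$, and $\sum_iG_{i,t}=H_t$ almost everywhere.

*Step 2: an upper bound for the conjugates.* The equality case of Fenchel's inequality gives
$$
Y_i^TX_\tau-\varphi_i^\varepsilon(X_\tau)=(\varphi_i^\varepsilon)^*(Y_i)\ge\varphi_i^*(Y_i).
$$
Sum over $i$ and take expectations. By the Itô isometry and (A.1),
$$
\begin{aligned}
\sum_iE\varphi_i^*(Y_i)&\le E\,p_\tau^TX_\tau-E\varphi^\varepsilon(X_\tau)\\
&=p_0^T(x-c_0p_0)+E\int_0^\tau\operatorname{tr}\{H_t-c(t)H_t^2\}\,dt\\
&\qquad-V_{\varphi^\varepsilon}(x)+\frac{c_0}2|p_0|^2+\frac12E\int_0^\tau c(t)\|H_t\|^2dt.
\end{aligned}
$$
Since $0\preceq H_t\preceq I/c(t)$, we have $\operatorname{tr}\{H_t-c(t)H_t^2/2\}=F_{c(t)}(H_t)$. Thus
$$
\sum_iE\varphi_i^*(Y_i)\le p_0^Tx-\frac{c_0}2|p_0|^2-V_{\varphi^\varepsilon}(x)+E\int_0^\tau F_{c(t)}(H_t)\,dt. \tag{A.5}
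$$

*Step 3: a lower bound for the conjugates.* Apply Lemma A.4 to each pair $(\varphi_i,Y_i)$, sum over $i$, and use Lemma A.3(a). This gives
$$
\sum_iJ_{\varphi_i}(a)+\sum_iE\varphi_i^*(Y_i)\ge p_0^Ta+E\int_0^\tau F_{c(t)}(H_t)\,dt. \tag{A.6}
$$
The integral in (A.5) and (A.6) is the same and is finite, so it cancels. Hence
$$
V_{\varphi^\varepsilon}(x)\le\sum_iJ_{\varphi_i}(a)+p_0^T(x-a)-\frac{c_0}2|p_0|^2\le\sum_iJ_{\varphi_i}(a)+\frac{|x-a|^2}{2c_0}. \tag{A.7}
$$

*Step 4: removing the regularization.* As $\varepsilon\downarrow0$, we have $\varphi^\varepsilon\uparrow\varphi$. We claim that $M_\delta\varphi^\varepsilon\uparrow M_\delta\varphi$ pointwise.

Fix $z$. The minimizers $w_\varepsilon$ defining $M_\delta\varphi^\varepsilon(z)$ are bounded, since $\varphi^\varepsilon\ge0$ and $\varphi^\varepsilon(a)\le\varphi(a)$. Let $w$ be a limit point of these minimizers. For every fixed $\varepsilon_0>0$,
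$$
\lim_{\varepsilon\downarrow0}M_\delta\varphi^\varepsilon(z)\ge\varphi^{\varepsilon_0}(w)+\frac{|z-w|^2}{2\delta}.
$$
Letting $\varepsilon_0\downarrow0$ shows that the limit is at least $M_\delta\varphi(z)$. The reverse inequality is clear, so the claim holds.

Each $T_{\theta_j,s_j}$ is order preserving. By dominated convergence, it commutes with increasing limits that remain in $\mathcal C(c_j)$. Therefore $V_{\varphi^\varepsilon}(x)\uparrow V_\varphi(x)$. Passing to the limit in (A.7) and taking the supremum over $x$ proves (2.5). ∎

### A.3. Proof of Theorem 3.1

Take $k=1$, $\delta=s_1=1$ and $\theta_1=\theta$, so that $c_0=1-\theta>0$. For a nonempty closed convex set $C$, we have $V_{\iota_C}(x)=\Lambda_\theta(C-x)$.

Write $\omega=\exp\{\theta d(Z,C)^2/2\}$. Differentiating under the expectation, and integrating by parts, gives respectively
$$
\nabla V_{\iota_C}(0)=\frac{E[\{Z-P_C(Z)\}\,\omega]}{E\omega},\qquad E[Z\omega]=\theta\,E[\{Z-P_C(Z)\}\,\omega].
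$$
Consequently
$$
E[P_C(Z)\,\omega]=-(1-\theta)\,E[\{Z-P_C(Z)\}\,\omega],
$$
which says that $b_{\iota_C}=b_\theta(C)$.

Now apply Theorem 2.1 and Corollary 2.2 to $\varphi_i=\iota_{K_i}$. The theorem shows that $a\in K$. The corollary with $x=0$ gives (3.1). For symmetric sets $a=0$, and the corollary with $x=\mu$ gives (3.2). ∎

### A.4. Proof of Theorem 3.2

Take $k=2$, $(\theta_1,s_1)=(-r,\sigma^2)$ and $(\theta_2,s_2)=(-1,1)$. Then
$$
c_2=\delta,\qquad c_1=\delta+1,\qquad c_0=\delta+1+r\sigma^2,
$$
so Assumption 1 holds for every $\delta>0$.

For a symmetric closed convex set $C$ with nonempty interior, put
$$
g_\delta(x)=E\exp\{-d(x+Z,C)^2/(2\delta)\}.
$$
Then $V_{\iota_C}(0)=-r^{-1}\log E\,g_\delta(\sigma Z)^r$ for $r\neq0$, and $V_{\iota_C}(0)=-E\log g_\delta(\sigma Z)$ for $r=0$.

As $\delta\downarrow0$, we have $g_\delta(x)\downarrow\gamma(C-x)$. By symmetry of $C$,
$$
\gamma(C)e^{-|x|^2/2}\le\gamma(C-x)\le g_\delta(x)\le1.
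$$
Since $r\sigma^2>-1$, dominated convergence gives $V_{\iota_C}(0)\to-\log\mathcal G_r(C)$.

The sets $K_i$ and their intersection all contain a ball about the origin, and their barycenters vanish. Apply Corollary 2.2 with $x=a=0$ and let $\delta\downarrow0$. This proves (3.3). ∎

### A.5. Proof of Theorem 4.1

The functional $\Lambda_\theta$ decreases when the set grows, and $K+L$ contains both $K$ and $L$. Hence
$$
\Lambda_\theta(\overline{K+L})\le\tfrac12\{\Lambda_\theta(K)+\Lambda_\theta(L)\}.
$$
Adding (1.2) gives (4.1).

For sharpness, it suffices to take $n=2$, since taking products with $\mathbb R^{n-2}$ changes none of the terms. Let
$$
\lambda=-\frac1{2\theta}\log(1-\theta)>0,
$$
with $\lambda=1/2$ at $\theta=0$. This is the value of $\Lambda_\theta$ on a line through the origin.

For small $\eta>0$, let $K_\eta=[-\eta^{-1/2},\eta^{-1/2}]\times\{0\}$, and let $L_\eta$ be its rotation through the angle $\eta$. All distances below are bounded by $|Z|$, so dominated convergence applies. As $\eta\downarrow0$:

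- $\Lambda_\theta(K_\eta)=\Lambda_\theta(L_\eta)\to\lambda$.
- $K_\eta\cap L_\eta=\{0\}$, so $\Lambda_\theta(K_\eta\cap L_\eta)=2\lambda$.
- $K_\eta+L_\eta\subset\{x:|x_2|\le\eta^{1/2}\}$, so $\liminf\Lambda_\theta(K_\eta+L_\eta)\ge\lambda$.

The left side of (4.1) therefore has lower limit at least $3\lambda$, while $\Lambda_\theta(K_\eta)+\Lambda_\theta(L_\eta)\to2\lambda$. ∎

## References

[1] Auffinger, A. and Chen, W.-K. (2015). The Parisi formula has a unique minimizer. *Comm. Math. Phys.* **335** 1429–1444.

[2] Boué, M. and Dupuis, P. (1998). A variational representation for certain functionals of Brownian motion. *Ann. Probab.* **26** 1641–1659.

[3] Courtade, T. A. (2026). Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273.

[4] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[5] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

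[6] Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. *Ann. Math. Statist.* **38** 1853–1867.

[7] Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** 885–899.

[8] Milman, E., Nakamura, S. and Tsuji, H. (2026). The Gaussian conjugate Rogers–Shephard inequality. arXiv:2602.07981.

[9] Nakamura, S. and Tsuji, H. (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. Preprint.

[10] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[11] Rockafellar, R. T. (1970). *Convex Analysis*. Princeton Univ. Press, Princeton.

[12] Rotfel'd, S. Yu. (1969). The singular numbers of the sum of completely continuous operators. In *Topics in Mathematical Physics* **3** 73–78. Consultants Bureau, New York.

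[14] Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* **48** 139–145.

[15] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

[16] Tehranchi, M. R. (2017). Inequalities for the Gaussian measure of convex sets. *Electron. Commun. Probab.* **22**.

[17] Thompson, R. C. (1976). Convex and concave functions of singular values of matrix sums. *Pacific J. Math.* **66** 285–290.
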